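\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathrm{L}}

\begin{document}

\title[Smoothing for the filtration equation without iteration]{Smoothing for the filtration equation \\ without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\LL^{q}$-$\LL^\infty$ smoothing theorem of Fotache and Muratori for the Neumann problem for $u_t=\Delta\phi(u)$, where $\phi'$ dominates one power near zero and another one at infinity. We truncate the solution at a level that rises linearly in time. By Nash's inequality, the $\LL^2$ norm of the truncation obeys a scalar differential inequality that drives it from any initial value to zero within a prescribed time. The theorem follows by choosing the starting level, with no iteration and no duality, and with a constant independent of the two powers. We also recover both long-time theorems of the same authors.
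\end{abstract}

\keywords{Filtration equation; Neumann problem; smoothing effects; Nash inequality; finite-time extinction; convergence to the mean value.}

\maketitle

\section{Introduction}\label{sect: intro}

This paper is concerned with $\LL^\infty$ bounds for the \emph{Neumann} problem for the \emph{filtration equation}
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta\phi(u) & \textrm{in } \Omega\times \mathbb{R}^+ \, , \\
\frac{\partial \phi(u)}{\partial n}=0 & \textrm{on } \partial\Omega\times \mathbb{R}^+ \, , \\
u(0)=u_0 & \textrm{in } \Omega \, .
\end{cases}
\end{equation}
The domain $\Omega\subset\mathbb{R}^N$ may be rough and may have infinite measure. For some $m_1,m_2>1$ and $c_1,c_2>0$, the nonlinearity satisfies
\begin{equation}\label{phi}
\phi\in C^1(\mathbb{R}) \, , \qquad \phi(0)=0 \, , \qquad
\phi'(r)\ge
\begin{cases}
c_1\,|r|^{m_1-1} & \textrm{if } |r|\le 1 \, ,\\
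c_2\,|r|^{m_2-1} & \textrm{if } |r|> 1 \, .
\end{cases}
\end{equation}

Fotache and Muratori \cite{FM} proved sharp smoothing estimates for \eqref{pb} on domains that support the family of \emph{Gagliardo-Nirenberg-Sobolev} inequalities
\[
\|f\|_r\le C_S\left(\|\nabla f\|_2+\|f\|_2\right)^{\vartheta}\|f\|_s^{1-\vartheta} \, , \qquad \vartheta=\frac{2N(r-s)}{r\,[2N-s(N-2)]} \, .
\]
We need only the member $(r,s)=(2,1)$, which belongs to their family in every dimension. It gives the \emph{Nash} inequality
\begin{equation}\label{nash}
\|f\|_2^{2+\frac4N}\le S\left(\|\nabla f\|_2^2+\|f\|_2^2\right)\|f\|_1^{\frac4N} \qquad \forall f\in H^1(\Omega)\cap\LL^1(\Omega) \, ,
\end{equation}
with $S=2\,C_S^{2+4/N}$.

Our purpose is to give a simpler proof of their estimates. Above a level $k>0$ the diffusivity $\phi'$ is at least some $a>0$. If we let the level rise at speed $\lambda$, the truncation $f=(u-k-\lambda t)_+$ satisfies
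\begin{equation}\label{idea}
\frac12\,\frac{d}{dt}\|f\|_2^2\le -a\,\|\nabla f\|_2^2-\lambda\,\|f\|_1 \, .
\end{equation}
The two norms on the right are precisely those that control $\|f\|_2$ in \eqref{nash}. The resulting rate of decay of $\|f\|_2^2$ is superlinear at large values and sublinear at small ones. Hence $f$ vanishes by a time $T$ that does not depend on $\|f(0)\|_2$, which means that $u(T)\le k+\lambda T$. The exponents $m_1,m_2$ and the integrability of $u_0$ matter only at the very end, when $k$ is chosen.

\medskip

\textbf{Previous results.} For a single power and bounded regular domains, sharp short- and long-time bounds for \eqref{pb} are due to Grillo and Muratori \cite{GM13}. They improve on earlier bounds of Bonforte and Grillo \cite{BG05}, obtained through logarithmic Sobolev inequalities. The only proof we know of the smoothing theorem under \eqref{phi} is the original one in \cite[Section 4]{FM}. It consists of a Moser iteration, two iterations that remove $\|u_0\|_\infty$ from the estimate, and two more that reach $\LL^1$ data. It also separates the cases $m_1>m_2$ and $m_1\le m_2$, and in the former it analyses the time at which $\|u(t)\|_\infty$ crosses the value $1$. None of these steps is needed here.

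Green functions offer another route to smoothing: see \cite{BV16}, and \cite{BE}, where smoothing for pure powers is deduced from the linear theory. That method rests on time-monotonicity estimates of B\'enilan-Crandall type, which call for more structure on $\phi$ than a lower bound on $\phi'$.

The ingredients of our argument have well-known sources. Energies of truncations go back to De Giorgi \cite{DG}, and Porzio \cite{Po09} used them systematically to prove decay estimates. The superlinear half of our differential inequality is Nash's $\LL^1$-$\LL^2$ argument \cite{Na}. The sublinear half is the energy method for extinction under strong absorption \cite{ADS}; Carles and Gallo \cite{CG} used Nash's inequality for that purpose. In \eqref{idea} the absorption is created by the motion of the level. The closest precedent in method is the work of Perthame and Vasseur \cite{PV}, who already replace De Giorgi's iteration by an argument with an additional continuous parameter. Time-dependent levels also occur, within an iteration, in \cite{KW}. Here we follow one moving level, and a single ordinary differential inequality leads directly from $\LL^1$ to $\LL^\infty$.

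\medskip

\textbf{Organization of the paper.} Section \ref{sect: res} states the main result, Theorem \ref{thm1}, and its two long-time complements. In Section \ref{sect: well} we recall the notion of solution and derive \eqref{idea} from the weak formulation. Theorem \ref{thm1} is proved in Section \ref{sect: short}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sect: long}. All we take from \cite{FM} is the well-posedness theory that gives the statements their meaning.

\section{Statements of the results}\label{sect: res}

Throughout, $q\in[1,\infty)$, $u_0\in\LL^1(\Omega)\cap\LL^q(\Omega)$ and $A:=\|u_0\|_q>0$. For $i=1,2$ we set
\begin{equation}\label{kappa}
\kappa_i(t):=t^{-\frac{N}{2q+N(m_i-1)}}\,A^{\frac{2q}{2q+N(m_i-1)}} \, , \qquad
\kappa(t):=
\begin{cases}
\kappa_2(t) & \textrm{if } 0<t<A^{2q/N} \, ,\\
\kappa_1(t) & \textrm{if } t\ge A^{2q/N} \, .
\end{cases}
\end{equation}

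\begin{thm}[Smoothing]\label{thm1}
Assume \eqref{phi} and \eqref{nash}. Then the solution of \eqref{pb} satisfies
\begin{equation}\label{est1}
\|u(t)\|_\infty\le K\left(\kappa(t)+\|u_0\|_q\right) \qquad \forall t>0 \, ,
\end{equation}
where $K$ depends only on $N$, $S$ and $\min\{c_1,c_2\}$.
\end{thm}

When $|\Omega|<\infty$ we write $\overline f$ for the mean value of $f$, and $C_P$ for the best constant in the \emph{Poincar\'e} inequality
\begin{equation}\label{poin}
\|f-\overline f\|_2\le C_P\,\|\nabla f\|_2 \qquad \forall f\in H^1(\Omega) \, ,
\end{equation}
which then follows from \eqref{nash} (see Section \ref{sect: long}). We also set
\[
b(t):=t^{-\frac1{m_2-1}} \quad \textrm{if } 0<t<1 \, , \qquad b(t):=t^{-\frac1{m_1-1}} \quad \textrm{if } t\ge1 \, .
\]

\begin{thm}[Zero mean]\label{thm2}
Assume \eqref{phi}, \eqref{nash}, $|\Omega|<\infty$ and $\overline u_0=0$. Then
\begin{equation}\label{est2}
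\|u(t)\|_\infty\le K\min\{\kappa(t),b(t)\} \qquad \forall t>0 \, ,
\end{equation}
where $K$ depends only on $\Omega,m_1,m_2,c_1,c_2$.
\end{thm}

\begin{thm}[Nonzero mean]\label{thm3}
Assume \eqref{phi}, \eqref{nash}, $|\Omega|<\infty$, $\overline u_0\ne0$ and $\phi\in C^2(\mathbb{R}\setminus\{0\})$. Then
\begin{equation}\label{est3}
\|u(t)-\overline u_0\|_\infty\le G\,e^{-\frac{\phi'(\overline u_0)}{C_P^2}\,t}\,\|u_0-\overline u_0\|_1 \qquad \forall t\ge1 \, ,
\end{equation}
where $G$ depends only on $\phi,\Omega,|\overline u_0|$ and is locally bounded as a function of $|\overline u_0|>0$.
\end{thm}

\begin{oss}[Comparison with the original statements]\rm
These are Theorems 2.1, 2.2 and 2.3 of \cite{FM}, with two small gains: the constant in \eqref{est1} does not depend on $m_1,m_2$, and the one in \eqref{est3} does not depend on $\|u_0\|_1$. In \cite{FM} the zero-mean estimate is written in five regimes, by means of
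\[
R_i(t):=t^{-\frac{N}{2q+N(m_i-1)}}\left(t+A^{1-m_i}\right)^{-\frac{2q}{(m_i-1)[2q+N(m_i-1)]}} \, .
\]
If $A\le1$, the rates there are $\kappa_2$ for $t<A^{2q/N}$, $\kappa_1$ for $A^{2q/N}\le t\le1$ and $R_1$ for $t>1$. If $A>1$, they are $R_2$ for $t<1$ and $t^{-1/(m_1-1)}$ for $t>1$. All five follow from \eqref{est2}, because $t+A^{1-m_i}\le2\max\{t,A^{1-m_i}\}$ gives
\[
\min\left\{\kappa_i(t),\,t^{-\frac1{m_i-1}}\right\}\le 2^{\frac1{m_i-1}}\,R_i(t) \, .
\]
For the optimality of the rates we refer to \cite[Section 2.1]{FM} and \cite{GM13}.
\end{oss}

\section{Solutions and basic properties}\label{sect: well}

We use the notion of solution of \cite[Section 3]{FM}; see also \cite[Chapter 11]{Vbook}. For $u_0\in\LL^1(\Omega)\cap\LL^\infty(\Omega)$, the solution is the unique weak energy solution. It is bounded, it belongs to $C([0,\infty);\LL^1(\Omega))$, and $\nabla\phi(u)\in\LL^2(\Omega\times(0,T))$ for all $T>0$. For test functions of product form, its weak formulation reads
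\begin{equation}\label{weak}
\int_\Omega\big(u(t_2)-u(t_1)\big)\,\zeta\,dx=-\int_{t_1}^{t_2}\!\!\int_\Omega\nabla\phi(u)\cdot\nabla\zeta\,dxdt
\end{equation}
for all $0\le t_1<t_2$ and all $\zeta\in\LL^\infty(\Omega)$ with $\nabla\zeta\in\LL^2(\Omega)$. The choice $\zeta=1$ shows that mass is conserved. The map $u_0\mapsto u(t)$ is an $\LL^1$ contraction, and its continuous extension defines the solution for general $u_0\in\LL^1(\Omega)$. These facts hold on every domain and do not involve \eqref{nash}.

The above properties of bounded solutions are invariant under forward time shifts. They are also invariant, as is \eqref{phi}, under the \emph{reflection} that replaces $u$ by $-u$ and $\phi(r)$ by $-\phi(-r)$.

We now justify \eqref{idea}, by the standard convexity argument of \cite{AL}. It costs nothing to cut the truncation off at a height $\delta\in(0,\infty]$, so we set
\[
\beta_\delta(r):=\min\{r_+,\delta\} \, , \qquad j_\delta(r):=2\int_0^r\beta_\delta(s)\,ds \, .
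\]
The main case is $\delta=\infty$, where $j_\infty(r)=r_+^2$.

\begin{lem}[Energy above a rising level]\label{energy}
Let $u_0\in\LL^1(\Omega)\cap\LL^\infty(\Omega)$, $T>0$, $\lambda\ge0$ and $k>0$; if $|\Omega|<\infty$, any real $k$ is allowed. Suppose that $\phi'\ge a>0$ on $[k,k+\lambda T+\delta)$, and put
\[
v:=u-k-\lambda t \, , \qquad f:=\beta_\delta(v) \, , \qquad E(t):=\int_\Omega j_\delta(v(t))\,dx \, .
\]
Then $f(t)\in H^1(\Omega)\cap\LL^1(\Omega)$ for a.e.~$t\in(0,T)$, and
\begin{equation}\label{en}
E(t_2)+2\int_{t_1}^{t_2}\!\!\int_\Omega\left(\phi'(u)\,|\nabla f|^2+\lambda f\right)dxdt\le E(t_1) \qquad \textrm{for } 0\le t_1<t_2\le T \, .
\end{equation}
In particular, $E$ is nonincreasing and $E'\le-2a\,\|\nabla f\|_2^2-2\lambda\,\|f\|_1$ a.e.~in $(0,T)$.
\end{lem}

\begin{proof}
The function $f(t)$ is bounded and vanishes outside $\{u(t)>k\}$, a set whose measure is bounded uniformly in $t\in[0,T]$. Since $u$ is bounded and continuous in $\LL^1(\Omega)$, it follows that $E$ is continuous. Moreover, $f(t)$ is a piecewise $C^1$, $(1/a)$-Lipschitz function of $\phi(u(t))$, so that
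\[
\nabla f=\chi_{\{0<v<\delta\}}\,\frac{\nabla\phi(u)}{\phi'(u)}\in\LL^2(\Omega\times(0,T)) \, , \qquad \nabla\phi(u)\cdot\nabla f=\phi'(u)\,|\nabla f|^2\ge a\,|\nabla f|^2 \, .
\]
By the convexity of $j_\delta$ and \eqref{weak} with $\zeta=f(t)$, for a.e.~$t\in(h,T)$ we have
\[
\begin{aligned}
E(t)-E(t-h) & \le2\int_\Omega f(t)\,\big(v(t)-v(t-h)\big)\,dx\\
& =-2\int_{t-h}^t\int_\Omega\nabla\phi(u(s))\cdot\nabla f(t)\,dxds-2\lambda h\,\|f(t)\|_1 \, .
\end{aligned}
\]
Divide by $h$, integrate over $t\in(t_1+h,t_2)$ and let $h\downarrow0$. The time averages of $\nabla\phi(u)$ converge in $\LL^2$, and \eqref{en} follows.
\end{proof}

Take $\lambda=0$ and note that $j_\delta(r)/(2\delta)\uparrow r_+$ as $\delta\downarrow0$. We obtain that
\begin{equation}\label{mass}
t\mapsto\|(u(t)-k)_+\|_1 \quad \textrm{is nonincreasing}
\end{equation}
for every $k>0$, and for every $k\ne0$ if $|\Omega|<\infty$.

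Recall finally that a nonincreasing function $F$ satisfies $F(t_2)-F(t_1)\le\int_{t_1}^{t_2}F'\,dt$. This allows us to integrate the almost-everywhere differential inequalities below by separation of variables.

\section{Short-time estimates: proof of Theorem \ref{thm1}}\label{sect: short}

The core of the proof is a lemma about real functions. In it, $E$, $D$ and $V$ play the roles of $\|f\|_2^2$, $\|\nabla f\|_2^2$ and $\|f\|_1$.

\begin{lem}[Extinction]\label{ode}
Let $a,T,M,S,\lambda$ be positive numbers such that $aT\le1$ and
\begin{equation}\label{speed}
\lambda T= C_0\,(aT)^{-\frac N2}M \, , \qquad C_0:=e^2\,(N+2)^{1+\frac N2}\,S^{\frac N2} \, .
\end{equation}
Let $E:[0,T]\to[0,\infty)$ be nonincreasing. Suppose that for a.e.~$t$ there are $D\ge0$ and $V\in[0,M]$ with
\begin{equation}\label{hyp}
E'\le-2aD-2\lambda V \, , \qquad E^{1+\frac2N}\le S\,(D+E)\,V^{\frac4N} \, .
\end{equation}
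Then $E(T)=0$.
\end{lem}

\begin{proof}
Suppose that $E(T)>0$. Then $E>0$ on $[0,T]$ and $V>0$ a.e., and eliminating $D$ from \eqref{hyp} gives
\[
-(E'-2aE)\ge\frac{2a}{S}\,E^{1+\frac2N}\,V^{-\frac4N}+2\lambda V \, .
\]
We normalize by setting
\[
L:=N+2 \, , \qquad \rho:=M^2\left(\frac{LS}{aT}\right)^{\frac N2} , \qquad Z:=\frac{e^{-2at}E}{\rho} \, , \qquad \xi:=\frac VM\in(0,1] \, .
\]
Condition \eqref{speed} reads $\lambda TM=e^2L\rho$. Since $e^{-2}\le e^{-2at}\le1$, we get
\[
-\frac{T}{2L}\,Z'\ge Z^{1+\frac2N}\,\xi^{-\frac4N}+\xi\ge\max\left\{Z^{1+\frac2N},\,Z^{\frac{N+2}{N+4}}\right\}=:H(Z) \, .
\]
In the last inequality, the first bound holds because $\xi\le1$. The second holds because a sum of two positive terms exceeds their geometric mean with weights $\frac N{N+4}$ and $\frac4{N+4}$. Now
\[
\int_0^\infty\frac{dz}{H(z)}=\frac{N+4}2+\frac N2=L \, .
\]
Thus $t\mapsto\int_0^{Z(t)}dz/H(z)$ is nonincreasing on $[0,T]$, takes values in $[0,L]$, and has derivative at most $-2L/T$ a.e. This is impossible.
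\end{proof}

From now on we let $c:=\min\{c_1,c_2\}$ and
\[
g(k):=k^{m_1-1} \quad \textrm{if } 0<k\le1 \, , \qquad g(k):=k^{m_2-1} \quad \textrm{if } k>1 \, .
\]
The function $g$ is increasing, so \eqref{phi} yields $\phi'(r)\ge c\,g(k)$ whenever $|r|\ge k$.

\begin{pro}[Smoothing above a level]\label{level}
Assume \eqref{phi} and \eqref{nash}, and let $C_1:=C_0\max\{1,c^{-N/2}\}$. Then, for every $u_0\in\LL^1(\Omega)$,
\begin{equation}\label{key}
\|u(T)\|_\infty\le k+C_1\max\left\{1,\big(T g(k)\big)^{-\frac N2}\right\}\|(|u_0|-k)_+\|_1 \qquad \forall\, T,k>0 \, .
\end{equation}
\end{pro}

\begin{proof}
With respect to $u_0\in\LL^1(\Omega)$, the right-hand side is continuous and the left-hand side is lower semicontinuous. We may therefore assume that $u_0$ is bounded. Take any $M>\|(|u_0|-k)_+\|_1$, let $a:=\min\{c\,g(k),1/T\}$ and define $\lambda$ by \eqref{speed}. Put
\[
f:=(u-k-\lambda t)_+ \, , \qquad E:=\|f\|_2^2 \, , \qquad D:=\|\nabla f\|_2^2 \, , \qquad V:=\|f\|_1 \, .
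\]
Then $V\le M$ by \eqref{mass}, and the two inequalities \eqref{hyp} are Lemma \ref{energy} (with $\delta=\infty$) and \eqref{nash}. By Lemma \ref{ode} we have $f(T)=0$, that is
\[
u(T)\le k+C_0\,(aT)^{-\frac N2}M \qquad \textrm{a.e.~in } \Omega \, .
\]
By reflection the same bound holds for $-u(T)$. Letting $M\downarrow\|(|u_0|-k)_+\|_1$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $t>0$. The number $\kappa=\kappa(t)$ in \eqref{kappa} is the unique positive root of
\begin{equation}\label{balance}
\kappa^q\,\big(t\,g(\kappa)\big)^{\frac N2}=A^q \, .
\end{equation}
Indeed, the left-hand side is increasing in $\kappa$, so the root exceeds $1$ exactly when $t<A^{2q/N}$; it equals $\kappa_2(t)$ in that case and $\kappa_1(t)$ otherwise. Choose $k:=\max\{\kappa,A\}$. Then
\[
\|(|u_0|-k)_+\|_1\le k^{1-q}A^q\le k\,\min\left\{1,\big(t\,g(k)\big)^{\frac N2}\right\} ,
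\]
and \eqref{key} gives $\|u(t)\|_\infty\le(1+C_1)\,k$. This proves \eqref{est1} with $K=1+C_1$.
\end{proof}

\begin{oss}[Other nonlinearities]\rm
Powers were used only to solve \eqref{balance} explicitly. If $\phi'(r)\ge c\,g(|r|)$ for $r\neq0$, where $g$ is any positive, continuous and nondecreasing function on $(0,\infty)$, the same proof gives \eqref{est1} with $\kappa$ defined by \eqref{balance}.
\end{oss}

\section{Long-time estimates: proofs}\label{sect: long}

In this section we assume \eqref{phi}, \eqref{nash} and $|\Omega|<\infty$, and we write $\mu:=\overline u_0=\overline{u(t)}$. The letter $K$ denotes constants depending only on $\Omega,m_1,m_2,c_1,c_2$. Estimates \eqref{abs}, \eqref{lin} and \eqref{est3} are stable under $\LL^1$ approximation of $u_0$ by bounded data with the same mean, so in proving them we take $u_0$ bounded.

Let us first check \eqref{poin}, by a variant of \cite[Proposition 5.3]{FM}. By Rellich's Theorem, a bounded sequence in $H^1(\Omega)$ has a subsequence that converges in $\LL^1_{\rm loc}(\Omega)$. It converges in $\LL^1(\Omega)$, because it is bounded in $\LL^2(\Omega)$ and $|\Omega|<\infty$. By \eqref{nash} applied to differences, it converges in $\LL^2(\Omega)$. Hence $H^1(\Omega)$ embeds compactly in $\LL^2(\Omega)$, which implies \eqref{poin} since $\Omega$ is connected.

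Next, apply \eqref{en} to $u$ and to $-u$, with $\lambda=0$ and $\delta=\infty$. Add the two inequalities and let $k\downarrow0$, by monotone convergence. Since $\|u\|_2^2=\|u-\mu\|_2^2+\mu^2|\Omega|$, we find that $z(t):=\|u(t)-\mu\|_2$ is nonincreasing and
\begin{equation}\label{diss}
(z^2)'\le-2\,\mathcal I \quad \textrm{a.e.} \, , \qquad \mathcal I(t):=\int_{\{u(t)\ne0\}}\frac{|\nabla\phi(u(t))|^2}{\phi'(u(t))}\,dx \, .
\end{equation}

\subsection{The case $\boldsymbol{\overline u_0=0}$: proof of Theorem \ref{thm2}}

The following bounds hold whatever the mean value is. For pure powers, an $\LL^2$ bound of this type is in \cite[Section 5]{GMP13}.

\begin{lem}[Absolute bounds]\label{absolute}
For all $t>0$,
\begin{equation}\label{abs}
\|u(t)-\mu\|_2\le K\,b(t) \, , \qquad \|u(t)\|_\infty\le K\left(b(t)+|\mu|\right) .
\end{equation}
\end{lem}

\begin{proof}
With $\sigma:=\min\{m_1,m_2\}-1$, we have
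\begin{equation}\label{growth}
g(b(t))=\frac1t \, , \qquad g(\theta r)\ge\theta^\sigma g(r) \quad \forall\,\theta\ge1 \, , \ r>0 \, .
\end{equation}
Let $y:=z/(2|\Omega|^{1/2})$. At a.e.~time at which $y>0$, the function $w:=\operatorname{sign}(u)\,(|u|-y)_+$ belongs to $H^1(\Omega)$ and $\mathcal I\ge c\,g(y)\,\|\nabla w\|_2^2$. Since $|u-w|\le y$ and subtracting the mean does not increase the $\LL^2$ norm,
\[
z\le\|w-\overline w\|_2+|\Omega|^{\frac12}\,y\le C_P\,\|\nabla w\|_2+\frac z2 \, .
\]
Hence \eqref{diss} gives $y'\le-\gamma\,y\,g(y)$, with $\gamma:=c/(4C_P^2)$. If $y(t)>0$, integration and \eqref{growth} yield
\[
\gamma\,t\le\int_{y(t)}^\infty\frac{dr}{r\,g(r)}\le\frac1{\sigma\,g(y(t))} \, .
\]
By \eqref{growth} again, $y(t)\le K\,b(t)$, which is the first bound. For the second, apply \eqref{key} on the time interval $[t/2,t]$ with $k=b(t/2)$, noting that $b(t/2)\le2^{1/\sigma}b(t)$:
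\[
\|u(t)\|_\infty\le b(t/2)+C_1\,\|u(t/2)\|_1\le K\left(b(t)+|\mu|\right) . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As $\mu=0$, Lemma \ref{absolute} gives $\|u(t)\|_\infty\le K\,b(t)$. It remains to show that $\|u(t)\|_\infty\le K\,\kappa(t)$. If $\kappa(t)\ge A$, this is \eqref{est1}. If $\kappa(t)<A$, then $t\,g(\kappa(t))>1$ by \eqref{balance}, so $b(t)<\kappa(t)$ and the claim follows from the bound by $b(t)$.
\end{proof}

\subsection{The case $\boldsymbol{\overline u_0\ne0}$: proof of Theorem \ref{thm3}}

Here $G$ denotes constants that depend only on $\phi,\Omega,|\mu|$ and are locally bounded in $|\mu|>0$. We use the rising level once more, now starting from $\mu$. A finite $\delta$ keeps the argument away from the degeneracy at $u=0$.

\begin{lem}[Smoothing around the mean value]\label{around}
If $\mu\ne0$, then
\begin{equation}\label{lin}
\|u(t)-\mu\|_\infty\le G\,\|u(t-1/2)-\mu\|_1 \qquad \forall t\ge1 \, .
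\end{equation}
\end{lem}

\begin{proof}
By reflection it suffices to bound $u-\mu$ from above, for either sign of $\mu$. Move the time origin to $t-1/2$. By \eqref{abs}, from then on $|u-\mu|\le R:=K(1+|\mu|)$, where we may take $K\geq1$. Fix any $M>\|u(0)-\mu\|_1$ and set
\[
T:=\tfrac12 \, , \qquad k:=\mu \, , \qquad \delta:=\tfrac{|\mu|}4 \, , \qquad a:=\min\left\{c\,g\big(\tfrac{|\mu|}2\big),\,2\right\} , \qquad \Lambda:=\tfrac{2R}\delta \, .
\]
Define $\lambda$ by \eqref{speed} with $\Lambda^{1+2/N}S$ in place of $S$, so that $\lambda T\le G M$.

If $\lambda T>\delta$, then $u(T)-\mu\le R\le(R/\delta)\,\lambda T$. If $\lambda T\le\delta$, Lemma \ref{energy} applies, because $\phi'\ge a$ on $[\mu,\mu+2\delta]$. In its notation, $\|f\|_1\le M$ by \eqref{mass}. Since $v\le R$ and $\delta\le R$, we also have
\[
f^2\le j_\delta(v)\le2\,v_+f\le\Lambda f^2 \, .
\]
Thus \eqref{nash} gives
\[
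E^{1+\frac2N}\le\Lambda^{1+\frac2N}S\left(\|\nabla f\|_2^2+E\right)\|f\|_1^{\frac4N} \, ,
\]
and Lemma \ref{ode} yields $E(T)=0$, that is $u(T)-\mu\le\lambda T$. In both cases $u(T)-\mu\le GM$, and we let $M\downarrow\|u(0)-\mu\|_1$.
\end{proof}

The exact exponential rate now follows by the two-step argument of \cite[Theorem 4.3]{GM13}, which is also the one used in \cite{FM}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $d(t):=\|u(t)-\mu\|_\infty$ and $\omega:=\phi'(\mu)/C_P^2$. By \eqref{mass} and reflection, $\|u(t)-\mu\|_1$ is nonincreasing. Hence \eqref{lin} implies both
\begin{equation}\label{two}
d(t)\le G\,z(t-1/2) \qquad \textrm{and} \qquad d(t)\le G\,\|u_0-\mu\|_1 \qquad \forall t\ge1 \, .
\end{equation}
By the first of these and \eqref{abs}, there is $t_0\in[1,G]$ such that $d(t)\le|\mu|/2$ for all $t\ge t_0$. For a.e.~such $t$ we have $u(t)\in H^1(\Omega)$ and $\mathcal I=\int_\Omega\phi'(u)\,|\nabla u|^2\,dx$, so \eqref{diss} and \eqref{poin} give
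\begin{equation}\label{gron}
z'(t)\le-C_P^{-2}\,\Big(\operatorname*{ess\,inf}_\Omega\phi'(u(t))\Big)\,z(t) \, .
\end{equation}
We first use $\phi'(u)\ge c\,g(|\mu|/2)$ in \eqref{gron}. It shows that $z$ decays exponentially from the value $z(t_0)\le K$, whence $\int_{t_0}^\infty d(t)\,dt\le G$ by \eqref{two}. We then use $\phi'(u(t))\ge\phi'(\mu)-G\,d(t)$, which holds for $t\ge t_0$ because $\phi\in C^2(\mathbb{R}\setminus\{0\})$. This time \eqref{gron} yields
\[
z(t)\le G\,e^{-\omega(t-t_0)}\,z(t_0)\le G\,e^{-\omega t}\,\|u_0-\mu\|_1 \qquad \forall t\ge t_0 \, ,
\]
where the last step uses $z(t_0)\le|\Omega|^{1/2}d(t_0)$ and \eqref{two}. Estimate \eqref{est3} now follows from the first inequality in \eqref{two} when $t\ge t_0+1/2$, and from the second one when $1\le t\le t_0+1/2$.
\end{proof}

\end{document}
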